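\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lm}{\varprojlim}
\newcommand{\lmone}{\varprojlim\nolimits^1}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Countable inverse limits of injectives]
{Countable inverse limits of injectives and the continuum hypothesis}
\author{Claude}
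\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergman asked which modules are inverse limits of countable systems of injective modules and surjective maps. We answer this up to an injective direct summand. Over an arbitrary ring the answer is a summability condition. Over a commutative domain or semiprime Noetherian ring of cardinality $\leq\aleph_1$ it is homological: the modules in question are those $A$ of injective dimension $\leq 1$ with $\Ext^1(X,A)=0$ for all countably generated submodules $X$ of the ring of fractions.

The bound $\aleph_1$ is sharp. In particular, over a complex polynomial ring or Weyl algebra, these modules can be characterized by the vanishing of $\Ext$ if and only if the continuum hypothesis holds.
\end{abstract}
\maketitle

Bergman \cite{B} showed that all modules can be obtained as inverse limits of injective modules. What can be obtained if the inverse system must be countable and its maps surjective? This is Question~7 of \cite{B}. Following Zhang \cite{Z}, we write $\cL=\cL_R$ for the class of such limits over a ring $R$, and $\cC=\cC_R$ for the class of their direct summands.

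Bergman found that $\cL_\Z$ contains non-injective groups, but no nonzero finitely generated group. Zhang, who settled the other two questions of \cite{B}, proved that for commutative Noetherian $R$, the class $\cC_R$ is that of the cotorsion modules if and only if $R$ is hereditary with countable spectrum. He also showed that in that case every cotorsion module can be brought into $\cL_R$ by adding an injective summand. This leaves $\cC_R$ undetermined for rings as simple as $\Z[x]$, $\Q[x,y]$ and $\C[x]$.

In \S\ref{S.all} we show that over any ring, $A\in\cC$ if and only if $A\oplus E\in\cL$ for some injective $E$, and give a criterion for this. Our main results are in the next two sections. Theorem~\ref{T.main} describes $\cC$ by explicit $\Ext$ conditions for all commutative domains and semiprime Noetherian rings of cardinality $\leq\aleph_1$, with no restriction on global dimension. Theorem~\ref{T.big} shows that for a non-algebraic algebra of countable dimension over a field of cardinality $\geq\aleph_2$, no $\Ext$ conditions whatever describe $\cC$. Both are theorems of ZFC; together they give the equivalence with the continuum hypothesis (Corollary~\ref{C.CH}). Some remaining problems are stated in \S\ref{S.questions} and partly solved in \S\ref{S.partial}, and \S\ref{S.lim1} gives an application to $\lmone$.

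Rings are associative with $1$, and modules are unital left modules unless the contrary is stated. Unqualified, ``Noetherian'' means Noetherian on both sides. We write $\id$ for injective dimension.

\section{Arbitrary rings}\label{S.all}

A countable directed set has a cofinal ascending sequence. So a module $M$ belongs to $\cL$ if and only if it has submodules $U_0\supseteq U_1\supseteq\cdots$ such that each $M/U_n$ is injective and $M\to\lm M/U_n$ is an isomorphism. Whenever $M\in\cL$, we take such $U_n$ as given. Every series $\sum_n u_n$ with $u_n\in U_n$ then has a sum in $M$.

For a class $\cX$ of modules, $\cX^\perp$ is the class of all $A$ with $\Ext^1(X,A)=0$ for every $X\in\cX$, and ${}^\perp\cX$ is defined dually. A module is \emph{filtered by} $\cX$ if it is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive factors are isomorphic to members of $\cX$. We shall use three standard facts.

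\begin{itemize}
\item[(F1)] (Eklof; \cite[Lemma~6.2]{GT}.) A module filtered by ${}^\perp\cX$ belongs to ${}^\perp\cX$.
\item[(F2)] (Eklof and Trlifaj \cite{ET}; \cite[Theorem~6.11]{GT}.) If $\cX$ is a set, every module $N$ is contained in a module $B\in\cX^\perp$ with $B/N$ filtered by $\cX$.
\item[(F3)] (Hill; \cite[Theorem~7.10]{GT}.) Let $R$ be left Noetherian, and $K$ a module filtered by a class $\cX$ of countably generated modules. Then $K$ has a family $\cH$ of submodules, closed under arbitrary sums, such that each element of $K$ lies in a countably generated member of $\cH$, and $K/H$ is filtered by $\cX$ for all $H\in\cH$.
\end{itemize}

For a left ideal $I$ we have $\Ext^1(I,B)\cong\Ext^2(R/I,B)$. So by Baer's criterion, $\id B\leq1$ if and only if $\Ext^1(I,B)=0$ for all left ideals $I$. By (F1), we then have $\Ext^1(X,B)=0$ for every $X$ filtered by left ideals.

The first lemma gives necessary conditions for membership in $\cL$. Its proof is the back-and-forth argument of \cite[Lemma~8]{B}. The bound on $\id M$, and the case where the $X_i$ are projective, are in \cite[\S3]{Z}.

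\begin{lemma}\label{L.nec}
If $M\in\cL$, then $M$ and all the $U_n$ have injective dimension $\leq1$. Moreover, $\Ext^1(X,M)=0$ whenever $X$ is the union of a chain $X_0\subseteq X_1\subseteq\cdots$ of modules filtered by left ideals.
\end{lemma}

\begin{proof}
Since the connecting maps are surjective, the usual difference map gives an exact sequence $0\to M\to\prod M/U_n\to\prod M/U_n\to0$. Hence $\id M\leq1$, and as $M/U_n$ is injective, $\id U_n\leq1$.

Given an extension $0\to M\to Y\to X\to0$, we construct sections $s_i:X_i\to Y$ such that $s_{i+1}-s_i$ carries $X_i$ into $U_i$. There is a section over each $X_i$, because $\id M\leq1$. Given $s_i$, let $t$ be any section over $X_{i+1}$. The map $X_i\to M/U_i$ induced by $s_i-t$ extends to $X_{i+1}$ by injectivity. The extension lifts to a map $h:X_{i+1}\to M$, since $\Ext^1(X_{i+1},U_i)=0$. Put $s_{i+1}=t+h$. The formula
\[
s(x)=s_j(x)+\sum\nolimits_{i\geq j}(s_{i+1}-s_i)(x)\qquad(x\in X_j)
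\]
now defines a section over $X$.
\end{proof}

Call a homomorphism $K\to A$ \emph{Ext-surjective} if $\Ext^1(X,K)\to\Ext^1(X,A)$ is onto for all $X$. A surjection whose kernel has injective dimension $\leq1$ has this property, and if a composite $fg$ has it, so does $f$.

\begin{theorem}\label{T.all}
For a module $A$ over any ring, the following are equivalent.
\begin{itemize}
\item[(a)] $A\in\cC$.
\item[(b)] $A\oplus E\in\cL$ for some injective module $E$.
\item[(c)] There are modules $K_n$ $(n\in\omega)$ with $\id K_n\leq1$, and a homomorphism $\sigma:\prod_n K_n\to A$ whose restriction to every tail $\prod_{n\geq m}K_n$ is Ext-surjective.
\end{itemize}
Given \textup{(c)}, any injective module containing a copy of $\ker\sigma$ will serve as $E$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Suppose $A$ is a summand of $M\in\cL$. Let $K_n=U_n$, and let $\sigma$ be summation $\prod U_n\to M$ followed by the projection onto $A$. The inclusions $U_n\to M$ are Ext-surjective, since their cokernels are injective. With Lemma~\ref{L.nec}, this gives (c).

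Assume (c), and write $U_m=\prod_{n\geq m}K_n$. Extend an embedding of $\ker\sigma$ in an injective module $E$ to a map $j:U_0\to E$. Then $(\sigma,j)$ embeds $U_0$ in $M=A\oplus E$. In the exact sequence
\[
\Ext^1(X,U_m)\to\Ext^1(X,M)\to\Ext^1(X,M/U_m)\to\Ext^2(X,U_m),
\]
the first map is onto and the last group is zero. So $M/U_m$ is injective. Finally, $U_0\to\lm U_0/U_m$ is an isomorphism, and hence so is $M\to\lm M/U_m$.
\end{proof}

The next lemma is our way of producing maps $\sigma$. For Dedekind domains, with $K$ free, a passage through $K^\omega/K^{(\omega)}$ is also used in \cite[\S3]{Z}; compare \cite[Example~10]{B}.

\begin{lemma}\label{L.K}
Let $\id A\leq1$. Then there is an Ext-surjective surjection $f:K\to A$, where $K$ is filtered by left ideals and $\id K\leq1$. If $R$ is left Noetherian, we can take $|K|\leq|A|+|R|+\aleph_0$.

If, for such a $K$, we have $\Ext^1(K^\omega/K^{(\omega)},A)=0$, then $A\oplus E\in\cL$ for every injective $E$ containing a copy of $K^\omega$.
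\end{lemma}

\begin{proof}
We use Salce's pushout \cite{S}. Write $A=F/N$ with $F$ free on the set $A$. By (F2), embed $N$ in a module $B$ with $\id B\leq1$ and $B/N$ filtered by left ideals. The pushout $K$ of $F$ and $B$ over $N$ has $K/F\cong B/N$ and $K/B\cong A$, which gives the first assertion. If $R$ is left Noetherian, the functors $\Ext^1(I,-)$, for left ideals $I$, commute with direct limits. So $B$ can be obtained from $N$ in $\omega$ steps, each adjoining one copy of $I$ for each extension class to be killed. This gives the bound on $|K|$.

Under the last hypothesis, the map $(x_n)\mapsto\sum f(x_n)$ on $K^{(\omega)}$ extends to a map $\sigma:K^\omega\to A$. Its restriction to each factor is $f$, so Theorem~\ref{T.all} applies.
\end{proof}

\section{Rings of cardinality at most $\aleph_1$}\label{S.main}

In this section $R$ is a commutative domain or a semiprime Noetherian ring, and $Q$ is its classical ring of fractions. By Goldie's theorem, $Q$ is semisimple Artinian. Each finite subset of $Q$ has a common left denominator and a common right denominator, and every $Q$-module is injective as an $R$-module. A module is \emph{torsion-free} if no nonzero element is killed by a regular element of $R$. A module $K$ filtered by left ideals is torsion-free, so we may regard it as a submodule of $Q\otimes_RK$. Products of subsets, such as $RZ$, denote additive spans.

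By Lemmas~\ref{L.nec} and~\ref{L.K}, our task is to filter $K^\omega/K^{(\omega)}$ by modules that involve only countably many denominators. This is easy if $Q$ is countably generated. Otherwise there is an obstacle: on factoring out an uncountable submodule, an element may acquire uncountably many divisors. We shall prevent this by factoring out only submodules closed under certain additive operators, built from the following data.

\begin{lemma}\label{L.Z}
Suppose $|R|\leq\aleph_1$. Let $K$ be filtered by left ideals, and let $V=Q\otimes_RK$. Then there are an ascending chain $(Q_\alpha)_{\alpha<\omega_1}$ of countable semisimple subrings of $Q$, and an ascending chain of $Q_\alpha$-submodules $Z_\alpha\subseteq V$ whose union contains $K$, such that for each $\alpha$,
\begin{equation}\label{d.Z}
Q\otimes_{Q_\alpha}Z_\alpha\to V\ \text{ is one-to-one, and }\ K\cap QZ_\alpha\subseteq RZ_\alpha.
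\end{equation}
\end{lemma}

\begin{proof}
First let $R$ be semiprime Noetherian. Since $Q$ is a finite product of matrix rings over division rings, and $|Q|\leq\aleph_1$, it is the union of a chain of countable semisimple subrings $Q_\alpha$ $(\alpha<\omega_1)$. Embed $V$ in a free module $Q^{(J)}$. Take a family $\cH$ for $K$ as in (F3), and fix a countable generating set for each countably generated member of $\cH$. Let $G_\alpha$ be the union of those of these sets that lie in $Q_\alpha^{(J)}$, and let $Z_\alpha=Q_\alpha G_\alpha$. Each countable subset of $Q^{(J)}$ lies in some $Q_\alpha^{(J)}$, so $\bigcup Z_\alpha\supseteq K$.

The first part of (\ref{d.Z}) holds because $Z_\alpha$ is a direct summand of $Q_\alpha^{(J)}$. If $v\in K\cap QZ_\alpha$, then $sv\in RG_\alpha$ for some regular $s\in R$. But $RG_\alpha\in\cH$, so $K/RG_\alpha$ is torsion-free. Thus $v\in RG_\alpha\subseteq RZ_\alpha$.

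Now let $R$ be a commutative domain. Write it as the union of a chain of countable subrings, and let the $Q_\alpha$ be their fields of fractions. Let $(K_i)$ be a filtration of $K$, with each factor identified with a nonzero ideal. This identifies $QK_{i+1}/QK_i$ with $Q$; choose $b_i\in QK_{i+1}$ mapping to $1$. Then $(b_i)$ is a well-ordered basis of $V$, and the last nonzero coordinate of each nonzero element of $K$ lies in $R$. Put
\[
Z_\alpha=Q_\alpha K\cap\sum\nolimits_i Q_\alpha b_i.
\]
Only the second part of (\ref{d.Z}) needs proof. Write $Q=RQ_\alpha\oplus C$ as a $Q_\alpha$-vector space. An element of $K\cap QZ_\alpha$ has the form $y+z$ with $y\in RZ_\alpha\subseteq Q_\alpha K$ and $z\in CZ_\alpha$. Then $z\in Q_\alpha K$, so if $z\neq0$, its last nonzero coordinate lies in $RQ_\alpha$. But all coordinates of $z$ lie in $C$. Hence $z=0$.
\end{proof}

\begin{lemma}\label{L.filt}
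If $|R|\leq\aleph_1$ and $K$ is filtered by left ideals, then $K^\omega/K^{(\omega)}$ is filtered by modules embeddable in countably generated $R$-submodules of $Q$.
\end{lemma}

\begin{proof}
Take $V$, $Q_\alpha$ and $Z_\alpha$ as in Lemma~\ref{L.Z}. The right $Q_\alpha$-module $Q/RQ_\alpha$ is projective, so it has a dual basis. That is, there are at most $\aleph_1$ elements $u_{\alpha j}\in Q$, and right $Q_\alpha$-linear maps $\varphi_{\alpha j}:Q\to Q_\alpha$ vanishing on $R$, such that
\begin{equation}\label{d.dual}
q-\sum\nolimits_j u_{\alpha j}\,\varphi_{\alpha j}(q)\in RQ_\alpha\qquad(q\in Q),
\end{equation}
where for each $q$ almost all $\varphi_{\alpha j}(q)$ are zero. By (\ref{d.Z}), there is a well-defined additive map $\rho_{\alpha j}:K+QZ_\alpha\to Z_\alpha$ with
\[
\rho_{\alpha j}(K)=0,\qquad \rho_{\alpha j}(qz)=\varphi_{\alpha j}(q)\,z\quad(q\in Q,\ z\in Z_\alpha).
\]
Applying it componentwise, we regard $\rho_{\alpha j}$ as a partial operation on $V^\omega$, with domain $(K+QZ_\alpha)^\omega$.

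Call a $Q$-submodule $W\subseteq V^\omega$ \emph{closed} if it contains $\rho_{\alpha j}(w)$ whenever $w\in W$ and $\rho_{\alpha j}(w)$ is defined. The submodule $V^{(\omega)}$ is closed, as is the union of a chain of closed submodules. If $W$ is closed, the $\rho_{\alpha j}$, being additive, induce partial operations on $V^\omega/W$. Closing one element of $V^\omega/W$ under these and the $Q$-module operations gives at most $\aleph_1$ elements. Hence there is a continuous chain of closed submodules $W_\beta$, running from $V^{(\omega)}$ to $V^\omega$, with all $|W_{\beta+1}/W_\beta|\leq\aleph_1$.

Put $P_\beta=K^\omega\cap W_\beta$. It suffices to filter each of the modules
\[
G=P_{\beta+1}/P_\beta\subseteq W_{\beta+1}/W_\beta.
\]
Let $e_1,\dots,e_r\in P_{\beta+1}$, with images $\bar e_i\in G$. Their countably many components all lie in one $Z_\alpha$. We claim that
\begin{equation}\label{d.key}
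G\cap\sum\nolimits_i Q\,\bar e_i\ \subseteq\ \sum\nolimits_i RQ_\alpha\,\bar e_i.
\end{equation}
Indeed, suppose $\sum_i q_ie_i-e\in W_\beta$, where $q_i\in Q$ and $e\in K^\omega$. Applying $\rho_{\alpha j}$, we get $\sum_i\varphi_{\alpha j}(q_i)\,e_i\in W_\beta$ for all $j$. So
\[
\sum\nolimits_i q_i\,\bar e_i=\sum\nolimits_i\Big(q_i-\sum\nolimits_j u_{\alpha j}\,\varphi_{\alpha j}(q_i)\Big)\bar e_i,
\]
and (\ref{d.key}) follows from (\ref{d.dual}). Note that the right side of (\ref{d.key}) is a countably generated $R$-module.

Now write $G=\{g_\gamma\mid\gamma<\omega_1\}$, let $Y_\gamma=\sum_{\delta<\gamma}Qg_\delta$, and filter $G$ by the submodules $G_\gamma=G\cap Y_\gamma$. Apply (\ref{d.key}) to the countably many finite subsets of $\{g_\delta\mid\delta\leq\gamma\}$. This shows that $G_{\gamma+1}$ lies in a countably generated $R$-submodule of $Y_{\gamma+1}$. So $G_{\gamma+1}/G_\gamma$ embeds in a countably generated $R$-submodule of $Y_{\gamma+1}/Y_\gamma$. The latter is a cyclic $Q$-module, and therefore embeds in $Q$.
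\end{proof}

\begin{theorem}\label{T.main}
Let $R$ be a commutative domain or a semiprime Noetherian ring, with ring of fractions $Q$. Assume that $|R|\leq\aleph_1$, or that $Q$ is countably generated as an $R$-module. Then the following conditions on a module $A$ are equivalent.
\begin{itemize}
\item[(a)] $A\in\cC$.
\item[(b)] For some cardinal $\lambda$, the module $A\oplus Q^{(\lambda)}$ is the inverse limit of a countable system of injective modules and surjective maps.
\item[(c)] $\id A\leq1$, and $\Ext^1(X,A)=0$ for every countably generated submodule $X\subseteq Q$.
\end{itemize}
If $R$ is Noetherian and $|R|\leq\aleph_1$, every $\lambda\geq|A|^{\aleph_0}$ will serve in \textup{(b)}.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). A finitely generated submodule of $Q$ lies in $Rs^{-1}$ for some regular $s$, and so is isomorphic to a left ideal. Hence by Lemma~\ref{L.nec}, (a) implies (c), whatever the size of $R$.

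Assume (c), and take $K$ as in Lemma~\ref{L.K}. Then $K^\omega/K^{(\omega)}$ is filtered by modules embeddable in countably generated submodules of $Q$. If $|R|\leq\aleph_1$, this is Lemma~\ref{L.filt}. If $Q$ is countably generated, it is true of every torsion-free module $Y$: intersect $Y$ with a filtration of $Q\otimes_RY$ by simple $Q$-modules. Since $\id A\leq1$, the class ${}^\perp\{A\}$ is closed under submodules, so (F1) gives $\Ext^1(K^\omega/K^{(\omega)},A)=0$.

The module $K^\omega$ lies in the $Q$-module $(Q\otimes_RK)^\omega$, which embeds in $Q^{(\lambda)}$ once $\lambda$ is at least its cardinality. Lemma~\ref{L.K} now gives (b). It also gives the final assertion, since $(|A|+\aleph_1)^{\aleph_0}=|A|^{\aleph_0}$ for $A\neq0$.
\end{proof}

For a commutative domain, (c) says that $\id A\leq1$ and $\Ext^1(S^{-1}R,A)=0$ for every countable multiplicative set $S$. Modules with the latter property are called \emph{almost cotorsion} by Positselski and Sl\'avik \cite{PS}. When $Q$ is countably generated, as for $\Z[x]$ or $\Q[x,y]$, condition (c) reduces to $\id A\leq1$ and $\Ext^1(Q,A)=0$. Thus $\cC$ is then the class of Warfield cotorsion modules.

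\section{Larger rings}\label{S.big}

Condition (c) of Theorem~\ref{T.main} defines a class of the form $\cX^\perp$. So, by dimension shifting, does any family of conditions $\Ext^i(X,A)=0$ with $i\geq1$. Let us say that such a class is \emph{defined by Ext}. To prove that $\cC$ need not be defined by Ext, we first limit the possible test modules $X$.

For a commutative principal ideal domain $\Lambda$, let $\cF(\Lambda)$ be the class of modules filtered by countably generated torsion-free $\Lambda$-modules.

\begin{lemma}\label{L.test}
For such a $\Lambda$, we have ${}^\perp\cL_\Lambda\subseteq\cF(\Lambda)$.
\end{lemma}

\begin{proof}
Let $X\in{}^\perp\cL_\Lambda$, and write $X=G/F$, with $F$ and $G$ free on bases $I$ and $J$. Put $P=F^\omega/F^{(\omega)}$. Every tail of $F^\omega$ maps onto $P$, and $\Lambda$ is hereditary, so $P\in\cC$ by Theorem~\ref{T.all}. Hence $\Ext^1(X,P)=0$, and the diagonal map $\delta:F\to P$ extends to a map $g:G\to P$.

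For $I'\subseteq I$ and $J'\subseteq J$, let $F(I')$ and $G(J')$ be their spans, and let $P(I')$ be the image of $F(I')^\omega$ in $P$. Call the pair $(I',J')$ \emph{stable} if
\[
F(I')\subseteq G(J')\quad\text{and}\quad g(G(J'))\subseteq P(I').
\]
Unions of stable pairs are stable. Each element of $P$ lies in $P(I')$ for a countable $I'$. So by alternately enlarging the two sets, we can put any element of $J$ into a countable stable pair. It is therefore enough to show that $G/(F+G(J'))$ is torsion-free when $(I',J')$ is stable.

Suppose $sw=z'+z''+w'$, where $0\neq s\in\Lambda$, $w\in G$, $z'\in F(I')$, $z''\in F(I\setminus I')$ and $w'\in G(J')$. Apply $g$, and project $P=P(I')\oplus P(I\setminus I')$ onto the second summand. We get $\delta(z'')\in sP$, so $z''=sz$ for some $z\in F$. Then $s(w-z)=z'+w'\in G(J')$. As $G(J')$ is a direct summand of $G$, we have $w-z\in G(J')$, so $w\in F+G(J')$.
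\end{proof}

The cardinal $\aleph_2$ enters through the next lemma.

\begin{lemma}\label{L.rigid}
Let $k$ be a field with $|k|\geq\aleph_2$. Let $M=\lm M/U_n$ be a $k[x]$-module such that, for all but countably many $c\in k$, every $M/U_n$ is divisible by $x-c$. Then $\Hom_{k[x]}(M,A)=0$ for all $A\in\cF(k[x])$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{d.few}
\parbox{27pc}{a nonzero element of a module in $\cF(k[x])$ is divisible by $x-c$ for only countably many $c\in k$.}
\end{equation}
Indeed, let $(A_i)$ be the filtration, and let $a\in A_{i+1}\setminus A_i$. If $a=(x-c)b$, then $b\in A_{i+1}$, since the quotient by $A_{i+1}$ is torsion-free. The image of $b$ lies in the rank one pure submodule of $A_{i+1}/A_i$ containing the image of $a$. That submodule is countably generated, so it involves only countably many denominators.

Suppose $f:M\to A$ is a homomorphism with $a=f(m)\neq0$. By (\ref{d.few}), we can choose $\pi=x-c$ such that $a\notin\pi A$ and all the $M/U_n$ are divisible by $\pi$. After localization at $(\pi)$, the element $a$ spans a pure free submodule, and $k[[\pi]]$ is pure-injective. So there is a $k[x]$-linear map $\psi:A\to k[[\pi]]$ with $\psi(a)=1$. Since $M=U_n+\pi M$, there are $w_n\in U_n$ with $w_n\equiv m\pmod{\pi M}$. The power series $\theta_n=\psi f(w_n)$ have constant term $1$.

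For each polynomial $z\in k[x]$, define
\[
h(z)=f\Big(\sum\nolimits_n z^n\pi^nw_n\Big)\in A.
\]
Since $z-z'$ divides every $z^n-z'^{\,n}$, it can be taken outside the difference of two such series. Thus
\begin{equation}\label{d.cong}
h(z)-h(z')\in(z-z')A\qquad(z,z'\in k[x]).
\end{equation}

Fix $T\subseteq k$ of cardinality $\aleph_1$. By (F3), $A$ has a submodule $H$, generated by at most $\aleph_1$ elements, which contains $h(x+t)$ for all $t\in T$, and satisfies $A/H\in\cF(k[x])$. Let $y\in k$ be any constant. By (\ref{d.cong}), the image of $h(y)$ in $A/H$ is divisible by $x+t-y$ for every $t\in T$. So by (\ref{d.few}), $h(y)\in H$ for all $y\in k$.

Choose a subfield $k_1\subseteq k$ of cardinality $\leq\aleph_1$ containing the coefficients of the $\theta_n$, and those of a set of at most $\aleph_1$ generators of $\psi(H)$. Each member of $\psi(H)$ is a finite $k[\pi]$-linear combination of series over $k_1$, so its coefficients span a finite-dimensional $k_1$-vector space. Since $|k|\geq\aleph_2$, some $y\in k$ is transcendental over $k_1$. Computing modulo each power of $\pi$, we find
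\[
\psi h(y)=\sum\nolimits_n y^n\pi^n\theta_n.
\]
The coefficient of $\pi^n$ here is a monic polynomial of degree $n$ in $y$ over $k_1$. These coefficients are linearly independent over $k_1$, contradicting $h(y)\in H$.
\end{proof}

\begin{theorem}\label{T.big}
Let $k$ be a field with $|k|\geq\aleph_2$, and $R$ a $k$-algebra of countable dimension which is not algebraic over $k$. Then $\cC_R$ is not defined by Ext.
\end{theorem}

\begin{proof}
Take $x\in R$ transcendental over $k$. As a left $k[x]$-module, $R$ is the union of a countable chain of finitely generated submodules. Each factor of this chain becomes free on inverting one nonzero polynomial. So for some localization $\Lambda$ of $k[x]$ at a countable multiplicative set, $\Lambda\otimes_{k[x]}R$ is a nonzero free $\Lambda$-module. The functor from $\Lambda$-modules to $R$-modules
\[
\Phi(N)=\Hom_{k[x]}(R,N)\cong\Hom_\Lambda(\Lambda\otimes_{k[x]}R,\,N)
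\]
is thus exact, and it is right adjoint to the exact functor $\Lambda\otimes_{k[x]}-$. So it preserves injectives, surjections and inverse limits, and therefore carries $\cL_\Lambda$ into $\cL_R$. Also,
\begin{equation}\label{d.adj}
\Ext^1_R(X,\Phi(N))\cong\Ext^1_\Lambda(\Lambda\otimes_{k[x]}X,\,N).
\end{equation}

By (F2) and (F1), $\Lambda$ embeds in a $\Lambda$-module $A\in\cF(\Lambda)\cap\cF(\Lambda)^\perp$. Suppose $\cC_R=\cX^\perp$, and let $X\in\cX$. By (\ref{d.adj}), $\Lambda\otimes_{k[x]}X$ lies in ${}^\perp\cL_\Lambda$, and hence in $\cF(\Lambda)$ by Lemma~\ref{L.test}. By (\ref{d.adj}) again, $\Ext^1_R(X,\Phi(A))=0$. So $\Phi(A)$ is a summand of some $M\in\cL_R$. Evaluation at $1$ is a nonzero $k[x]$-linear map $\Phi(A)\to A$, so $\Hom_{k[x]}(M,A)\neq0$.

On the other hand, $A\in\cF(k[x])$, because $\Lambda$ is a countably generated $k[x]$-module. Right multiplication by $x$ on the countable-dimensional space $R$ has only countably many eigenvalues. If $c$ is not one of them, then $R(x-c)$ is free on $x-c$, so every injective $R$-module is divisible by $x-c$. Thus Lemma~\ref{L.rigid} applies to $M$ and $A$, a contradiction.
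\end{proof}

So for a polynomial ring $k[x_1,\dots,x_n]$ with $n\geq1$, the class $\cC$ is defined by Ext precisely when $|k|\leq\aleph_1$. Over the complex numbers we get the following.

\begin{corollary}\label{C.CH}
Let $R$ be a finitely generated, infinite-dimensional, semiprime Noetherian $\C$-algebra; for instance, $\C[x]$, a Weyl algebra, or the enveloping algebra of a nonzero finite-dimensional Lie algebra. Then $\cC_R$ is defined by Ext if and only if $2^{\aleph_0}=\aleph_1$. In that case it is given by Theorem~\ref{T.main}\textup{(c)}.
\end{corollary}

\begin{proof}
If $R$ were algebraic, its regular elements would be invertible. It would then be a finite product of matrix rings over algebraic division algebras over $\C$, hence finite-dimensional. So $R$ is not algebraic. As $|R|=|\C|=2^{\aleph_0}$, Theorems~\ref{T.main} and~\ref{T.big} give the result.
\end{proof}

(This recalls Osofsky's theorem \cite{O} that the projective dimension of the field of fractions of a real polynomial ring in three or more variables depends on the continuum hypothesis. In our problem one variable suffices.)

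\section{Questions}\label{S.questions}

We have determined $\cL$ only up to an injective summand. For an exact description one needs the answer to

\begin{question}\label{Q.E}
Given $A\in\cC$, for which injective modules $E$ does $A\oplus E$ lie in $\cL$?
\end{question}

Theorem~\ref{T.big} accounts for the cardinality hypothesis in Theorem~\ref{T.main}, but not for the other hypotheses.

\begin{question}\label{Q.other}
Over which other rings of cardinality $\leq\aleph_1$ is $\cC$ defined by Ext? Over which can it be described in other familiar terms?
\end{question}

A class defined by Ext is closed under extensions, so one may also ask

\begin{question}
If $|k|\geq\aleph_2$, is $\cC_{k[x]}$ closed under extensions?
\end{question}

\section{Partial results on Questions~\ref{Q.E} and~\ref{Q.other}}\label{S.partial}

For abelian groups, the bound on $\lambda$ in Theorem~\ref{T.main} is exact. This identifies all members of $\cL_\Z$ whose divisible part is torsion-free.

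\begin{theorem}\label{T.Z}
Let $A$ be a nonzero reduced abelian group. Then $A\oplus\Q^{(\lambda)}\in\cL_\Z$ if and only if $A$ is cotorsion and $\lambda\geq|A|^{\aleph_0}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T.main}, we need only prove the inequality when $M=A\oplus D\in\cL$, where $D=\Q^{(\lambda)}$. By \cite[Corollary~9]{B}, the largest divisible subgroup $D$ of $M$ maps onto each $M/U_n$. So $U_n$ maps onto $A$, and $D_n=D\cap U_n$ maps onto $U_n/U_l$ for all $l\geq n$. In particular $D_n\neq0$. Let
\[
\kappa=\min_{m\geq1,\ n\geq0}\ \sup\nolimits_l\ |(mD_n+U_l)/U_l|.
\]
This is infinite, since each $mD_n$ is infinite and $\bigcap U_l=0$. For a minimizing pair $(m,n)$ we have $|D_n|=|mD_n|\leq\kappa^{\aleph_0}$. Hence $|A|\leq|U_n|\leq|D_n|^{\aleph_0}\leq\kappa^{\aleph_0}$. Since $\kappa^{\aleph_0}$ is uncountable, it now suffices to show that $|D|\geq\kappa^{\aleph_0}$.

If $\kappa$ has countable cofinality, choose an increasing sequence of cardinals $2\leq\kappa_i<\kappa$ with supremum $\kappa$; otherwise let all $\kappa_i=\kappa$. In either case $\prod\kappa_i=\kappa^{\aleph_0}$. By the definition of $\kappa$, we can recursively choose $n_0<n_1<\cdots$ and sets $T_i\subseteq D_{n_i}$ of cardinality $\kappa_i$, such that the elements $i!\,t$ $(t\in T_i)$ are distinct modulo $U_{n_{i+1}}$. The $\kappa^{\aleph_0}$ sums $\sum_i i!\,t_i$ $(t_i\in T_i)$ are then distinct.

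These sums lie in $D$. Indeed, consider all sums $\sum_i m_id_i$ where $d_i\in D_{n_i}$, and each positive integer divides almost all of the integers $m_i$. Modulo $D$, each such sum is, for every $m\geq1$, equal to $m$ times another. So together with $D$ they generate a divisible group, which must be $D$.
\end{proof}

We turn to Question~\ref{Q.other}, for countable rings. Recall that over such a ring, every module is the union of a continuous chain of pure submodules with countable factors. The next result covers, among others, all finite-dimensional algebras over countable fields.

\begin{theorem}\label{T.order}
Let $R$ be a countable left Noetherian ring with a left Artinian classical left ring of fractions $Q$. Let $\cX$ be the class of modules $X$ such that $\Hom(T,X)=0$ for every finitely generated $T$ with $\Hom(T,R)=0$. Then $\cC=\cX^\perp$.
\end{theorem}

\begin{proof}
The modules $T$ are finitely presented, so $\cX$ is closed under submodules, products, filtrations and pure quotients. It contains the left ideals. Hence if $A\in\cX^\perp$, then $\id A\leq1$, and the module $K^\omega/K^{(\omega)}$ of Lemma~\ref{L.K} lies in $\cX$. So $A\in\cC$.

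Conversely, a nonzero finitely generated $X\in\cX$ maps onto a nonzero left ideal; otherwise we could take $T=X$. If $X'$ is the kernel, then $Q\otimes_RX'$ has smaller length than $Q\otimes_RX$. By induction, $X$ is filtered by left ideals. So by Lemma~\ref{L.nec}, the countable members of $\cX$ lie in ${}^\perp\cL$. A pure filtration of any member of $\cX$ has its factors in $\cX$, so (F1) gives $\cX\subseteq{}^\perp\cL$.
\end{proof}

For commutative rings there is a description that needs no condition on the ring of fractions.

\begin{theorem}\label{T.comm}
Let $R$ be a countable commutative Noetherian ring. Then $A\in\cC$ if and only if $A\cong P/B$, where $P$ is pure-injective, and $P$ and $B$ have injective dimension $\leq1$.
\end{theorem}

\begin{proof}
For such a $P$, the sum map $P^{(\omega)}\to P$ extends to $P^\omega$, so Theorem~\ref{T.all} gives $P/B\in\cC$.

For the converse, let $\cS$ be the class of finitely generated modules $X$ with $\Ass X\subseteq\Ass R$. These are filtered by ideals. Indeed, if $\mathfrak p$ is minimal in $\Ass X$, then $X$ has a nonzero map to the field of fractions of $R/\mathfrak p$. Its image embeds in $R/\mathfrak p$, and so in $R$. Passing to its kernel lowers the sum, over $\mathfrak q\in\Ass R$, of the lengths of the $\mathfrak q$-power torsion submodules of the $X_{\mathfrak q}$, so induction applies.

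Let $A$ be a summand of $M\in\cL$. Call a map $Y\to M$ \emph{good} if, for every $n$ and every finitely generated $X\subseteq Y$, the induced map $X\to M/U_n$ factors through a member of $\cS$. Good maps are closed under sums, differences and precomposition. We claim that if $Y$ is pure in $Y'$ and $Y'/Y$ is countable, then every good map $g:Y\to M$ has a good extension to $Y'$.

Write $Y'=\bigcup Y_i$, where $Y=Y_0\subseteq Y_1\subseteq\cdots$ and each $Y_i/Y$ is finitely generated. By purity there are retractions $r_i:Y_i\to Y$. Put $g_0=g$, and suppose $g_i:Y_i\to M$ is a good extension of $g$. The map $d=g_i-gr_{i+1}$ on $Y_i$ is good and vanishes on the summand $Y$. So the induced map $Y_i\to M/U_i$ factors through a module $Y_i/N\in\cS$ with $N\supseteq Y$.

Choose $N'\subseteq Y_{i+1}$ maximal subject to $N'\cap Y_i=N$. Then $S=Y_{i+1}/N'$ is a finitely generated essential extension of $Y_i/N$, so $S\in\cS$. The map $Y_i/N\to M/U_i$ extends to $S$, and the extension lifts to $M$ because $\Ext^1(S,U_i)=0$. Let $h:Y_{i+1}\to S\to M$ be the resulting map. Then $g_{i+1}=gr_{i+1}+h$ is a good extension of $g$, which agrees on $Y_i$ with $g_i$ modulo $U_i$. The $g_i$ converge pointwise to an extension $Y'\to M$ of $g$. On $Y_i$ this agrees with $g_i$ modulo $U_i$, so it is good. This proves the claim.

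Take $f:K\to A\subseteq M$ as in Lemma~\ref{L.K}. It is good, since $\Ass K\subseteq\Ass R$. The double character module $P$ of $K$ is pure-injective and contains $K$ as a pure submodule; and $\id P\leq1$, as $R$ is Noetherian. Apply the claim along a continuous chain of pure submodules from $K$ to $P$ with countable factors, taking unions at limit steps. This extends $f$ to $P\to M$. Projecting to $A$, we get a surjection $P\to A$ extending $f$, hence Ext-surjective. The long exact sequence for $\Ext$ shows that its kernel has injective dimension $\leq1$.
\end{proof}

Without chain conditions, set theory enters even for countable commutative rings. Recall that a nonprincipal ultrafilter on $\omega$ is a \emph{P-point} if every function $\omega\to\omega$ is constant or finite-to-one on some member of it. The existence of P-points is independent of ZFC, by theorems of W.~Rudin and Shelah (see \cite{W}).

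\begin{example}\label{E.P}
Let $R\subseteq\mathbb F_2^{\,\omega}$ be the ring of eventually constant sequences, and identify elements of $\mathbb F_2^{\,\omega}$ with subsets of $\omega$. Given a nonprincipal ultrafilter, let $\fm\subseteq\mathbb F_2^{\,\omega}$ be the $R$-module of all sets not belonging to it. If the ultrafilter is not a P-point, then $\fm\in\cL$. If it is a P-point, then $\fm\notin\cC$.
\end{example}

\begin{proof}
Write $\varepsilon_i=\{i\}\in R$. Every ideal of $R$ is a direct summand of $R$ or of $\bigoplus R\varepsilon_i$. So by Baer's criterion, a module $N$ is injective if and only if the natural map $N\to\prod_i\varepsilon_iN$ is onto.

Suppose $\nu:\omega\to\omega$ is neither constant nor finite-to-one on any member of the ultrafilter. Let $U_n\subseteq\fm$ consist of the sets on which $\nu$ is finite-to-one and $\geq n$. Then $U_0$ is the product of the modules $\mathbb F_2^{(\nu^{-1}(n))}$, and the $U_n$ are its tails. So $\fm=\lm\fm/U_n$. Moreover, $\varepsilon_i(\fm/U_n)=0$ unless $\nu(i)<n$, and $\fm$ contains all subsets of $\{i\mid\nu(i)<n\}$. Hence $\fm/U_n$ is injective.

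Conversely, let $f:M\to\fm$ be onto, where $M\in\cL$. We may assume $U_0=M$. Let $\nu(i)$ be the largest $n\leq i$ with $f(\varepsilon_iU_n)\neq0$, and choose $u_i\in\varepsilon_iU_{\nu(i)}$ with $f(u_i)=\varepsilon_i$. If $\nu$ is finite-to-one on a set $Y$, then $u=\sum_{i\in Y}u_i$ converges, and $\varepsilon_iu=u_i$ for $i\in Y$. So $f(u)\supseteq Y$, and $Y\in\fm$. If $\nu$ has constant value $n$ on $Y$, injectivity of $M/U_{n+1}$ gives $u\in M$ with $\varepsilon_iu-u_i\in\varepsilon_iU_{n+1}$ for all $i$. Then $f(u)$ contains every $i\in Y$ with $i>n$, so again $Y\in\fm$. Thus the ultrafilter is not a P-point.
\end{proof}

\section{Derived limits of arbitrary modules}\label{S.lim1}

Warfield and Huber \cite{WH} proved that the abelian groups of the form $\lmone N_n$, for an inverse sequence $(N_n)$, are exactly the cotorsion groups. (See \cite{E} for recent work on presentations of $\lmone$.) Our arguments extend their theorem as follows.

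\begin{corollary}[to the proofs of Theorems~\ref{T.main} and~\ref{T.big}]
Over a Dedekind domain of cardinality $\leq\aleph_1$, the modules of the form $\lmone N_n$ are exactly the almost cotorsion modules. This is false over $k[x]$ when $|k|\geq\aleph_2$. Over $\C[x]$ it is therefore equivalent to the continuum hypothesis.
\end{corollary}

\begin{proof}
The module $\lmone N_n$ is a quotient of $\prod N_n$ by a submodule containing $\bigoplus N_n$. Hence every tail of the product maps onto it. Over any Dedekind domain it thus lies in $\cC$, by Theorem~\ref{T.all}; and all members of $\cC$ are almost cotorsion, by Lemma~\ref{L.nec}. So if every almost cotorsion module is a $\lmone$, then $\cC$ is defined by Ext. Theorem~\ref{T.big} now gives the second assertion.

Let $|R|\leq\aleph_1$ and let $A$ be almost cotorsion. The proof of Theorem~\ref{T.main} gives a map $\sigma:K^\omega\to A$ which is surjective on each tail $U_n$. Put $N_n=U_n\cap\ker\sigma$. Since $\lm U_n=\lmone U_n=0$, the exact sequences $0\to N_n\to U_n\to A\to0$ yield $A\cong\lmone N_n$.
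\end{proof}

\end{document}
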